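\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uhr}{\upharpoonright}
\newcommand{\val}{\operatorname{val}}

\title[The $K$-cone below a non i.o.\ $K$-trivial]{The $K$-cone below every non infinitely often $K$-trivial contains a perfect set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which reals $x\in2^\omega$ have only countably many reals $y\leq_K x$?
Infinitely often (i.o.) $K$-trivial reals do, by counting.
Barmpalias conjectured that there are no others, and Barmpalias and Liu
recently obtained partial results on this problem.
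We prove the conjecture. More precisely:
\begin{enumerate}
\item There is a constant $c$, depending only on the universal machine,
such that for every non i.o.\ $K$-trivial $x$ a perfect set of reals $y$
satisfies $K(y\uhr n)\leq K(x\uhr n)+c$ for all $n$.
\item The perfect set can be chosen so that any two of its members form a
minimal pair of $K$-degrees.
\item The corresponding characterization of countable lower cones holds
for plain complexity.
\end{enumerate}
The main step shows that a modulus for the divergence of
$K(x\uhr n)-K(n)$ can be included in descriptions of the initial segments
of $x$ at constant cost.
\end{abstract}

\maketitle

\section{Introduction}

When does a real have uncountably many reals that are no harder to describe
than itself? Let $K$ denote prefix-free Kolmogorov complexity.
Downey, Hirschfeldt and LaForte \cite{DHL04} defined $y\leq_K x$ to mean that
$$K(y\uhr n)\leq K(x\uhr n)+O(1)$$
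for all $n$. The classes of the induced equivalence relation are the
\emph{$K$-degrees}, and $\{y:y\leq_K x\}$ is the \emph{lower $K$-cone} of $x$.
The least degree consists of the \emph{$K$-trivial} reals, those for which
$K(x\uhr n)-K(n)$ is bounded \cite{DHNS03}.

Unlike lower cones for Turing reducibility, lower $K$-cones can be
uncountable. There is one simple reason for such a cone to be countable.
Put $\Delta_K(\sigma):=K(\sigma)-K(|\sigma|)$, and call $x$
\emph{infinitely often $K$-trivial} (\emph{i.o.\ $K$-trivial}) if
$$\liminf_n\Delta_K(x\uhr n)<\infty.$$
A bound on $\Delta_K$ leaves only boundedly many strings of each length.
From this, Barmpalias and Vlek \cite{BV11} deduced that an i.o.\ $K$-trivial
has a countable lower cone. Barmpalias \cite[Section~3.5]{Bar13} conjectured
that this is the only reason, that is, that the following question has a
positive answer.

\begin{question}[{\cite[Question~1.1]{BL26}}]\label{ques}
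If $\Delta_K(x\uhr n)\to\infty$, must the lower $K$-cone of $x$ be uncountable?
\end{question}

An argument that uses only the rate of divergence cannot settle this.
Csima and Montalb\'an \cite{CM06} found a nondecreasing unbounded $h$ such
that only $K$-trivial reals $y$ satisfy $\Delta_K(y\uhr n)\leq h(n)+O(1)$.
When the divergence is not too slow, the rate does suffice.
By a theorem of Baartse and Barmpalias \cite{BB13}, the cone contains a
perfect set if $\Delta_K(x\uhr n)$ dominates a $\Delta^0_2$ nondecreasing
unbounded function.

The closest work to ours is that of Barmpalias and Liu \cite{BL26}, whose
results point in both directions. They construct particular non i.o.\
$K$-trivials with uncountable lower cones for which
$\inf_{m\geq n}\Delta_K(x\uhr m)$ grows arbitrarily slowly
\cite[Proposition~1.4]{BL26}. They also construct a non i.o.\ $K$-trivial
that bounds only countably many non i.o.\ $K$-trivials
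\cite[Proposition~1.2]{BL26}, and two non i.o.\ $K$-trivials whose common
lower bounds are all $K$-trivial \cite[Proposition~1.3]{BL26}.
They leave Question~\ref{ques} open. Later, Wang \cite[Section~10]{Wang26}
described the lower cones of certain sparse reals. Those reals are i.o.\
$K$-trivial, so they fall on the known side of the problem.

\subsection{Main results}

Throughout, $K=K_U$ for a fixed universal prefix-free machine $U$.
We adopt the terminology of \cite{BL26}. A real $y$ is a
\emph{$c$-solution} to $x$ if
$$K(y\uhr n)\leq K(x\uhr n)+c\quad\text{for all }n,$$
and $Y_c(x)$ is the set of these reals. Each $Y_c(x)$ is closed, and the
lower $K$-cone of $x$ is $\bigcup_cY_c(x)$.

Our first result answers Question~\ref{ques} positively. It extends the
uncountability conclusion of \cite[Proposition~1.4]{BL26} from specially
constructed reals to all non i.o.\ $K$-trivials, with one constant for all
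of them.

\begin{theorem}\label{thmmain}
There is a constant $c$, depending only on $U$, such that the following are
equivalent for every real $x$.
\begin{enumerate}
\item $x$ is not i.o.\ $K$-trivial.
\item $Y_c(x)$ contains a perfect set.
\item The lower $K$-cone of $x$ is uncountable.
\item $Y_{c'}(x)$ is infinite for some $c'$.
\end{enumerate}
\end{theorem}

The new implication is $(1)\Rightarrow(2)$. It rests on
Lemma~\ref{lemmodulus}, which provides a function $f$ such that
$\Delta_K(x\uhr n)>a$ whenever $n\geq f(a)$, and such that a description
of $x\uhr n$ of length $K(x\uhr n)+O(1)$ also supplies all the values
$f(a)\leq n$.

Next we count degrees instead of reals. Two reals form a \emph{minimal pair}
if neither is $K$-trivial and every real $K$-below both is $K$-trivial.
The first such pair was built in \cite{CM06}.

\begin{theorem}\label{thmpairs}
There is a constant $c$, depending only on $U$, such that for every non
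i.o.\ $K$-trivial $x$ there is a perfect set $P\subseteq Y_c(x)$ of i.o.\
$K$-trivial reals, any two of which form a minimal pair.
In particular, there is an antichain of $2^{\aleph_0}$ many $K$-degrees
below $x$.
\end{theorem}

The constructions of Barmpalias and Liu limit how far these theorems can be
strengthened. By \cite[Proposition~1.2]{BL26}, we cannot ask for a perfect
set of non i.o.\ $K$-trivials. By \cite[Proposition~1.3]{BL26}, we cannot
ask for one perfect set below two given non i.o.\ $K$-trivials.

Theorem~\ref{thmpairs} implies that no non i.o.\ $K$-trivial has minimal
$K$-degree, a point raised in \cite{BL26}. We claim no novelty for this
consequence alone, which can also be obtained from sparse codes
(cf.\ \cite{Wang26}). We do not decide whether a minimal $K$-degree exists.

Finally, let $C$ be plain complexity with respect to a fixed universal
machine. Define $\leq_C$ and i.o.\ $C$-triviality by writing $C$ for $K$ in
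the definitions above.

\begin{theorem}\label{thmplain}
There is a constant $c$ such that for every non i.o.\ $C$-trivial $x$, the set
$$\{y: C(y\uhr n)\leq C(x\uhr n)+c\text{ for all }n\}$$
contains a perfect set. Consequently, $\{y:y\leq_Cx\}$ is countable if and
only if $x$ is i.o.\ $C$-trivial.
\end{theorem}

Bauwens \cite[Section~5]{Bau16} constructed an i.o.\ $K$-trivial that is not
i.o.\ $C$-trivial. His real therefore has a countable lower $K$-cone and a
lower $C$-cone of size continuum.

Sections~\ref{secperfect}, \ref{secpairs} and~\ref{secplain} contain the
proofs of Theorems~\ref{thmmain}, \ref{thmpairs} and~\ref{thmplain}
respectively. Two lemmas about $K$, including Lemma~\ref{lemmodulus}, are
stated where they are needed and proved in Section~\ref{sectechnical}.
No proof depends on a result of \cite{BL26} or \cite{Wang26}.

\subsection{Notation and standard facts}
\ \\

\noindent\textbf{Strings and reals.}
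The string $x\uhr n$ is $x(0)\cdots x(n-1)$, and $\sigma\preceq\tau$ means
that $\sigma$ is a prefix of $\tau$. The length of a string or finite
sequence $v$ is $|v|$. A real is \emph{eventually zero} if it has the form
$\rho0^\omega$. A \emph{perfect set} is a nonempty closed subset of
$2^\omega$ without isolated points. We fix a computable
$\pi:\omega\to\omega$ that takes every value infinitely often and satisfies
$\pi(i)\leq i$.

\noindent\textbf{Constants.}
The constant in $O(1)$ depends only on the fixed universal machines.
Any further dependence is shown by a subscript.

\noindent\textbf{$K$-complexity.}
Finite objects are identified with strings by a fixed computable coding.
A real-valued function is \emph{left-c.e.} if it is the limit of a
computable nondecreasing sequence of rational-valued functions.
We use three standard facts; see \cite[Chapter~3]{DH10}.
\begin{itemize}
\item \emph{Coding theorem.} If $W\geq0$ is left-c.e.\ and
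$\sum_\xi W(\xi)<\infty$, then $K(\xi)\leq-\log_2W(\xi)+O_W(1)$.
\item \emph{Symmetry of information.}
$K(\xi,\eta)=K(\xi)+K(\eta\mid\xi,K(\xi))\pm O(1)$.
\item \emph{Counting theorem.} At most $2^{a+O(1)}$ strings $\sigma$ of any
given length satisfy $\Delta_K(\sigma)\leq a$.
\end{itemize}

\section{Largeness of the set of solutions}\label{secperfect}

In this section we prove Theorem~\ref{thmmain}.

\medskip
\noindent\textbf{Observations.}
As in \cite[Section~3]{BL26}, we grow a perfect set by adding
eventually-zero reals one at a time. There the real $x$ is built together
with the new branches, whereas here $x$ is given.
For every string $\rho$ and every $n$,
\begin{equation}\label{eqcheap}
K((\rho0^\omega)\uhr n)\leq K(n)+2|\rho|+O(1).
\end{equation}
So the branch $\rho0^\omega$ needs no attention at lengths where
$\Delta_K(x\uhr n)>2|\rho|$. If each new branch splits off only after this
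inequality has become permanent for all earlier branches, then at most one
branch needs attention at each length. We shall recover that branch from a
short description of $x\uhr n$. For this, the description must tell us where
the inequalities become permanent.

\subsection{A modulus of divergence at constant cost}

Call $f:\omega\to\omega$ a \emph{scale} if $f(a)>a$ for all $a$.
A pair $(v,\delta)\in\omega^{<\omega}\times\mathbb Z$ is
\emph{$f$-correct at $n$} if, for every $a$ with $f(a)\leq n$,
$$a<|v|,\qquad v(a)=f(a),\qquad\text{and}\qquad\delta>a.$$
Nothing is required of $v(a)$ when $f(a)>n$.

\begin{lemma}\label{lemmodulus}
There is a function $V:2^{<\omega}\to\omega^{<\omega}$ with the following
properties.
\begin{enumerate}
\item $K(\tau,V(\tau))\leq K(\tau)+O(1)$ for all $\tau$.
\item For every non i.o.\ $K$-trivial $x$ there is a scale $f$ such that,
for all $n$, the pair $(V(x\uhr n),\Delta_K(x\uhr n))$ is $f$-correct at $n$.
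\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemdelta}
If $V$ satisfies item \textup{(1)} of Lemma~\ref{lemmodulus}, then for all $\tau$,
$$K(\tau,V(\tau),\Delta_K(\tau))\leq K(\tau)+O(1).$$
\end{lemma}

These lemmas are proved in Sections~\ref{secmodulus} and~\ref{secdelta}.

\subsection{Adding one branch at a time}

The next lemma does not mention complexity, and it will be used again in
Section~\ref{secplain}.

\begin{lemma}\label{lemtree}
There is a partial computable function $\Phi$ with the following property.
For every scale $f$ there is a nonempty set $Z_f$ of eventually-zero reals,
without isolated points, such that whenever $z\in Z_f$ and $(v,\delta)$ is
$f$-correct at $n$, one of the following holds:
\begin{enumerate}
\item[(a)] $z\uhr n=\Phi(n,v,\delta)$;
\item[(b)] $z\uhr n=(\rho0^\omega)\uhr n$ for some string $\rho$ with
$2|\rho|<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
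\textbf{Construction.}
Let $n_0=0$ and $z_0=0^\omega$. Given $n_i$ and $z_0,\dots,z_i$, put
\begin{equation}\label{eqrecursion}
\begin{split}
&a_i:=2(n_i+1),\qquad n_{i+1}:=f(a_i),\\
&z_{i+1}:=z_{\pi(i)}\text{ with the bit at position $n_{i+1}$ set to }1.
\end{split}
\end{equation}
Let $Z_f:=\{z_i:i\in\omega\}$.
The function $\Phi(n,v,\delta)$ runs the same recursion with $v$ in place of
$f$. As soon as it finds an index $i$ with $a_i\geq\delta$, and before
consulting $v(a_i)$, it outputs $z_i\uhr n$. It diverges if it needs an entry
that $v$ does not have.

\noindent\textbf{Verification.}
Since $f$ is a scale, $n_0<n_1<\cdots$. By induction, $z_i$ is zero at all
positions greater than $n_i$. Hence $z_{i+1}$ differs from $z_{\pi(i)}$
exactly at position $n_{i+1}$. Each $j$ equals $\pi(i)$ for infinitely many
$i$, so $z_j$ is not isolated in $Z_f$.

Now let $z\in Z_f$ and let $(v,\delta)$ be $f$-correct at $n$.
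Take the least $i$ with $z_i\uhr n=z\uhr n$.
If $i\geq1$ then $n>n_i$, since otherwise $z_i\uhr n=z_{\pi(i-1)}\uhr n$ and
$\pi(i-1)<i$.

If $\delta>a_i$, then (b) holds with $\rho=z_i\uhr(n_i+1)$.
Suppose $\delta\leq a_i$. For each $j<i$ we have $f(a_j)=n_{j+1}\leq n_i<n$,
so correctness gives $v(a_j)=f(a_j)$ and $a_j<\delta$.
Thus $\Phi(n,v,\delta)$ reproduces \eqref{eqrecursion} up to $z_i$ and $a_i$,
and stops exactly at index $i$. So (a) holds.
\end{proof}

\begin{proposition}\label{propdense}
There is a constant $c$, depending only on $U$, such that for every non
i.o.\ $K$-trivial $x$, the set $Y_c(x)$ contains a nonempty set of
eventually-zero reals without isolated points.
\end{proposition}

\begin{proof}
Take $V$ and the scale $f$ for $x$ from Lemma~\ref{lemmodulus}.
Let $z\in Z_f$ and $n\in\omega$, and apply Lemma~\ref{lemtree} with
$v=V(x\uhr n)$ and $\delta=\Delta_K(x\uhr n)$.
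In case (a), Lemma~\ref{lemdelta} gives
$$K(z\uhr n)\leq K(x\uhr n,v,\delta)+O(1)\leq K(x\uhr n)+O(1).$$
In case (b), \eqref{eqcheap} gives
$$K(z\uhr n)\leq K(n)+\delta+O(1)=K(x\uhr n)+O(1).$$
Neither $V$ nor $\Phi$ depends on $x$, so the constants are independent of
$x$, $z$ and $n$. Hence $Z_f\subseteq Y_c(x)$ for a constant $c$ depending
only on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
For $(1)\Rightarrow(2)$, take the closure of the set given by
Proposition~\ref{propdense}. It is perfect, and it lies in $Y_c(x)$ because
$Y_c(x)$ is closed. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are
immediate.

The implication $(4)\Rightarrow(1)$ is the argument of \cite{BV11}.
Suppose $\Delta_K(x\uhr n)\leq b$ for infinitely many $n$.
By the counting theorem, for each such $n$ the members of $Y_{c'}(x)$ have
at most $2^{b+c'+O(1)}$ prefixes of length $n$. Hence $Y_{c'}(x)$ is finite.
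\end{proof}

\section{Minimal pairs below a non i.o.\ $K$-trivial}\label{secpairs}

We now prove Theorem~\ref{thmpairs}. We thin out the set in
Proposition~\ref{propdense} so that, of any two reals in its closure, one is
nearly trivial at each large length. This way of obtaining minimal pairs is
due to Csima and Montalb\'an and relies on their theorem.

\begin{theorem}[\cite{CM06}]\label{thmCM}
There is a nondecreasing unbounded $h:\omega\to\omega$ such that every real
$y$ with $\Delta_K(y\uhr n)\leq h(n)+O_y(1)$ for all $n$ is $K$-trivial.
\end{theorem}

We also need an observation used in \cite{BL26}: there is a constant $e$
such that
\begin{equation}\label{eqreturn}
\text{each eventually-zero $z$ has $\Delta_K(z\uhr n)\leq e$ for infinitely many $n$.}
\end{equation}
Indeed, take a computable list $(\rho_n)_{n\in\omega}$ in which every string
occurs infinitely often. Then $(\rho_n0^\omega)\uhr n$ is computable from $n$.

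\begin{proof}[Proof of Theorem~\ref{thmpairs}]
\textbf{Construction.}
Let $Z\subseteq Y_c(x)$ be given by Proposition~\ref{propdense}, and let $h$
be as in Theorem~\ref{thmCM}. We choose $u_0,u_1,\ldots\in Z$ and
$0=m_0<m_1<\cdots$, starting with any $u_0\in Z$.

Suppose $u_0,\dots,u_t$ and $m_t$ have been chosen. By \eqref{eqcheap} there
is $b_t$ with $\Delta_K(u_j\uhr n)\leq b_t$ for all $j\leq t$ and all $n$.
Since $u_{\pi(t)}$ is not isolated in $Z$, we can choose
$u_{t+1}\in Z\setminus\{u_{\pi(t)}\}$ whose first difference from
$u_{\pi(t)}$ is at a position $m_{t+1}>m_t$ so large that:
\begin{enumerate}
\item $h(m_{t+1})\geq b_t$;
\item for each $j\leq t$ there is $n\in(m_t,m_{t+1}]$ with
$\Delta_K(u_j\uhr n)\leq e$.
\end{enumerate}
Item (2) can be met by \eqref{eqreturn}. Let $Q$ be the closure of
$\{u_t:t\in\omega\}$.

\noindent\textbf{Verification.}
We have $Q\subseteq Y_c(x)$, and $Q$ is perfect because $\pi$ takes every
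value infinitely often. For $s\geq t$ we have
$u_{s+1}\uhr m_{t+1}=u_{\pi(s)}\uhr m_{t+1}$. Induction on $s$ and passage
to the closure give
\begin{equation}\label{eqlevels}
y\uhr m_{t+1}\in\{u_j\uhr m_{t+1}:j\leq t\}\qquad\text{for all }y\in Q,\ t\in\omega.
\end{equation}
By \eqref{eqlevels} and item (2), every member of $Q$ is i.o.\ $K$-trivial.

Let $y_0,y_1\in Q$ be distinct, and let $t\geq1$ be so large that
$y_0\uhr m_{t+1}\neq y_1\uhr m_{t+1}$. At most one of these strings is a
prefix of $u_t$. So by \eqref{eqlevels}, one of them is a prefix of some
$u_j$ with $j\leq t-1$. Therefore, for $n\in(m_t,m_{t+1}]$,
$$\min\{\Delta_K(y_0\uhr n),\Delta_K(y_1\uhr n)\}\leq b_{t-1}\leq h(m_t)\leq h(n).$$
It follows that every $y$ with $y\leq_Ky_0$ and $y\leq_Ky_1$ satisfies the
hypothesis of Theorem~\ref{thmCM}, and so is $K$-trivial.

The $K$-trivials form the lower cone of $0^\omega$, which is countable.
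A perfect set with countably many points removed still contains a perfect
set. So there is a perfect $P\subseteq Q$ with no $K$-trivial member, and
$P$ is as required. The two members of a minimal pair are
$\leq_K$-incomparable, which gives the antichain.
\end{proof}

\section{Lower cones for plain complexity}\label{secplain}

Here we prove Theorem~\ref{thmplain}. The analogue of
Lemma~\ref{lemmodulus} is easy for $C$, because i.o.\ $C$-triviality can be
detected by c.e.\ sets. Let $\ell(n):=\lfloor\log_2(n+1)\rfloor$, which is
the length of the $n$-th string in length-lexicographic order. The sets
$$D_a:=\{\sigma: C(\sigma)\leq\ell(|\sigma|)+a\}\qquad(a\in\omega)$$
are uniformly c.e. The following claim is a simpler, plain version of
\cite[Lemma~4.1]{BL26}.

\begin{claim}\label{claimplain}
If $x$ has infinitely many prefixes in $D_a$, then $x$ is i.o.\ $C$-trivial.
\end{claim}

\begin{proof}
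The interval $I_k:=\{n:\ell(n)=k\}$ has $2^k$ elements. Fewer than
$2^{k+a+2}$ strings in $D_a$ have length in $I_{k+1}$. As they are
enumerated, assign them to the members of $I_k$, at most $2^{a+2}$ to each.
If $\sigma$ is assigned to $m$, then $\sigma\uhr m$ can be computed from $m$
and $a+2$ further bits. So $C(\sigma\uhr m)\leq C(m)+O_a(1)$.
By hypothesis, this applies to a prefix $\sigma$ of $x$ for infinitely
many $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmplain}]
Enumerate the sets $D_a$ uniformly, so that $\sigma$ can enter $D_a$ only at
a round greater than both $a$ and $|\sigma|$. For $a<|\tau|$, let
$V_C(\tau)(a)$ be the last round $r\leq|\tau|$ at which a prefix of $\tau$
enters $D_a$, or $a+1$ if there is none. The function $V_C$ is computable.

Let $x$ be non i.o.\ $C$-trivial. By Claim~\ref{claimplain}, we can define
$f(a)$ to be the last round at which a prefix of $x$ enters $D_a$, or $a+1$
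if there is none. Then $f$ is a scale. If $n\geq f(a)$, then every prefix of
$x$ in $D_a$ is shorter than $n$ and has entered by round $n$. Hence
$V_C(x\uhr n)(a)=f(a)$ and $x\uhr n\notin D_a$. So for each $n$, the pair
$$(v,\delta):=\big(V_C(x\uhr n),\ C(x\uhr n)-\ell(n)\big)$$
is $f$-correct at $n$.

Let $z\in Z_f$ and apply Lemma~\ref{lemtree}. From a shortest plain program
$p$ for $x\uhr n$ we can compute $n$, $v$ and $\delta=|p|-\ell(n)$. So in
case (a), $C(z\uhr n)\leq C(x\uhr n)+O(1)$. In case (b), we describe
$z\uhr n$ by a self-delimiting code for $\rho$ followed by the $n$-th string,
and obtain
$$C(z\uhr n)\leq2|\rho|+\ell(n)+O(1)\leq C(x\uhr n)+O(1).$$
The constants do not depend on $x$, $z$ or $n$, so the closure of $Z_f$ is
the required perfect set.

For the converse we use Chaitin's theorem \cite{Cha76} that, for each $b$,
the number of strings $\sigma$ of length $n$ with $C(\sigma)\leq C(n)+b$ is
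bounded independently of $n$. As in the proof of $(4)\Rightarrow(1)$ in
Theorem~\ref{thmmain}, an i.o.\ $C$-trivial then has only finitely many
predecessors with any given constant.
\end{proof}

\section{Proofs of the technical lemmas}\label{sectechnical}

\subsection{Describing the modulus}\label{secmodulus}

This subsection proves Lemma~\ref{lemmodulus}.

\medskip
\noindent\textbf{Observations.}
We would like to imitate $V_C$. We put a marker on each string that appears
to have small $\Delta_K$, and let $\tau$ report the birth round of the
youngest marker on its prefixes. But $\Delta_K(\sigma)$ may appear small only
because $K(|\sigma|)$ has not yet dropped. So some markers have to be
discarded, and then $(\tau,V(\tau))$ must be described again for every $\tau$
that relied on them.

To bound this cost, we let $\tau$ deposit a share of its weight in the
markers on which it relies. At each length we keep a long but bounded list
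of markers, and discard only the least valuable one. Deposits also count
towards the total weight of that length, against which new candidates are
measured. As a result, only a small part of the list is replaced before this
total doubles, and the repairs cost a small fraction of the total.

Paying for changes with new descriptions is standard in constructions of
$K$-trivial sets \cite{DHNS03}, and is also used in \cite{BL26}. Bounded
lists from which the least valuable entry is dropped are familiar from
algorithms for frequent items in data streams \cite{MAE05}.

\medskip
\noindent\textbf{Setup.}
Let $K[t](\sigma)$ be the least length of a program of length at most $t$ on
which $U$ outputs $\sigma$ within $t$ steps, or $\infty$ if there is none. Put
$$w_t(\sigma):=\begin{cases}2^{-K[t](\sigma)}&\text{if }|\sigma|<t,\\
0&\text{otherwise.}\end{cases}$$
Thus $w_0=0$ and $\sum_\sigma w_t(\sigma)\leq1$. Each $w_t(\sigma)$ is
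nondecreasing in $t$ and eventually equals $2^{-K(\sigma)}$.

A \emph{marker} is a triple $\mu=(\sigma,a,r)$ created by the construction.
We say that it is \emph{on} $\sigma$, and that it has \emph{length}
$|\sigma|$, \emph{rank} $a$ and \emph{birth round} $r$. It is \emph{live}
from its creation until it is discarded, and \emph{permanent} if it is never
discarded. Markers receive \emph{deposits}, which are never withdrawn.
Let $A_t(\mu)$ be the total deposited in $\mu$ before round $t$.
The \emph{value} of $\mu=(\sigma,a,r)$ and the \emph{load} of a length $n$
at round $t$ are
\begin{align*}
\val_t(\mu)&:=w_t(\sigma)+A_t(\mu),\\
\lambda_t(n)&:=\sum_{|\sigma|=n}w_t(\sigma)+\sum_{\mu\text{ of length }n}A_t(\mu).
\end{align*}
The last sum includes discarded markers, so $\lambda_t(n)$ is nondecreasing
in $t$. Values and loads are fixed throughout a round. A string $\sigma$ is
\emph{$a$-heavy} at round $t$ if
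$$w_t(\sigma)>2^{-a}\lambda_t(|\sigma|).$$
Finally, put $T_a:=2^{3a+6}$.

\medskip
\noindent\textbf{Construction.}
We enumerate a weight function $W$ on $2^{<\omega}\times\omega^{<\omega}$.
Initially $W=0$ and there are no markers. Round $t\geq1$ has three steps.

\emph{Step 1.} For each $a<t$ and each $a$-heavy $\sigma$ with $|\sigma|<t$
that has no live marker of rank $a$ on it, create the marker $(\sigma,a,t)$.

\emph{Step 2.} For each $n,a<t$, as long as there are more than $T_a$ live
markers of length $n$ and rank $a$, discard one of least value among them.
Break ties by the lexicographic order of their strings.

\emph{Step 3.} Do the following for each $\tau$ with $|\tau|<t$.
A marker $(\sigma,a,r)$ is \emph{eligible} for $\tau$ if $\sigma\preceq\tau$
and $r\leq|\tau|$. The \emph{$a$-anchor} of $\tau$ at round $t$ is the live
eligible marker of rank $a$ for which $(r,|\sigma|)$ is lexicographically
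greatest, if there is any. For $a<|\tau|$, let $V_t(\tau)(a)$ be the birth
round of the $a$-anchor, or $a+1$ if there is no $a$-anchor.
The string $\tau$ makes a \emph{payment} in either of two cases:
\begin{itemize}
\item a \emph{new payment}, if $w_t(\tau)>w_{t-1}(\tau)$;
\item a \emph{repair}, if $w_t(\tau)=w_{t-1}(\tau)>0$ and one of its anchors
at round $t-1$ was discarded at round $t$.
\end{itemize}
The amount of the payment is $w_t(\tau)$. To make it, add $w_t(\tau)$ to
$W(\tau,V_t(\tau))$, and deposit $2^{-a-1}w_t(\tau)$ in the current
$a$-anchor of $\tau$, for each $a$ for which this anchor exists.

\medskip
Each round is a finite computation with dyadic rationals. Every marker
$(\sigma,a,r)$ has $r>a$ and $r>|\sigma|$, and no string has two live markers
of the same rank.

If $w_{t-1}(\tau)>0$, then $|\tau|<t-1$, so no marker born at round $t$ is
eligible for $\tau$. The anchors of $\tau$ can then change at round $t$ only
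if one of them is discarded. Hence
\begin{equation}\label{eqstable}
\begin{split}
&\text{after a payment by $\tau$, its weight $w_t(\tau)$ and its anchors}\\
&\text{do not change before the round of its next payment, if any.}
\end{split}
\end{equation}

\medskip
\noindent\textbf{Cost of the construction.}
For $j\in\mathbb Z$, \emph{period $j$ of $n$} is the set of rounds $t$ with
$2^j\leq\lambda_t(n)<2^{j+1}$. It is an interval, possibly empty.

\begin{claim}\label{claimperiod}
Fix $n$ and $a$, and consider only markers of length $n$ and rank $a$.
\begin{enumerate}
\item If $\mu$ is discarded at round $t$, then
$\val_t(\mu)\leq\lambda_t(n)/T_a$.
\item In each period of $n$, at most $2^{a+1}$ markers are created and at
most $2^{a+1}$ are discarded. None is created or discarded while
$\lambda_t(n)=0$.
\end{enumerate}
\end{claim}

\begin{proof}
The live markers are on distinct strings, so their values sum to at most
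$\lambda_t(n)$. A discarded marker has the least value among more than $T_a$
of them. This proves (1).

Let $t$ be a round in period $j$. If a marker on $\sigma$ was created in this
period, at or before round $t$, then
$$w_t(\sigma)>2^{j-a}>2^{-a-1}\lambda_t(n)\geq\lambda_t(n)/T_a.$$
By (1), no marker created in this period is discarded in it. So the markers
created in this period up to round $t$ are on distinct strings. Each of these
strings has weight greater than $2^{-a-1}\lambda_t(n)$, so there are at most
$2^{a+1}$ of them.

Every round begins with at most $T_a$ live markers. Hence no round discards
more markers than it creates. Finally, no string of length $n$ is $a$-heavy
while $\lambda_t(n)=0$. This proves (2).
\end{proof}

\begin{claim}\label{claimcost}
The total amount of all payments is at most $5$, and
$\sum_n\lambda_t(n)\leq6$ for every $t$.
\end{claim}

\begin{proof}
Let $P_t$ be the total amount paid in rounds $1,\dots,t$. It is finite.
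The deposits made in a payment sum to at most its amount, so
\begin{equation}\label{eqload}
\sum_n\lambda_t(n)\leq1+P_t.
\end{equation}
The new payments of $\tau$ are distinct powers of $2$, none larger than
$2^{-K(\tau)}$. So all new payments together amount to at most
$2\sum_\tau2^{-K(\tau)}\leq2$.

Suppose $\tau$ makes a repair at round $s$. Charge it to one of the anchors
of $\tau$ at round $s-1$ that was discarded at round $s$. Call this marker
$\mu$, and let $a$ be its rank. Since $w_{s-1}(\tau)>0$, the string $\tau$
has paid before. By \eqref{eqstable}, its previous payment had amount
$w_{s-1}(\tau)=w_s(\tau)$, and $\mu$ was then its $a$-anchor. So $\tau$
deposited $2^{-a-1}w_s(\tau)$ in $\mu$ before round $s$.
A marker is discarded only once, so each string charges at most one repair
to $\mu$. Summing over $\tau$, the total charged to $\mu$ is at most
$$2^{a+1}A_s(\mu)\leq2^{a+1}\val_s(\mu)\leq2^{a+1}\lambda_s(n)/T_a,$$
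where $n$ is the length of $\mu$.

By Claim~\ref{claimperiod}(2), the repairs in rounds $1,\dots,t$ charged to
markers of length $n$ and rank $a$ therefore amount to at most
$$\sum_{j:\,2^j\leq\lambda_t(n)}2^{a+1}\cdot\frac{2^{a+1}\,2^{j+1}}{T_a}
=2^{-a-3}\sum_{j:\,2^j\leq\lambda_t(n)}2^j
\leq2^{-a-2}\lambda_t(n).$$
Summing over $a$ and $n$, and using \eqref{eqload}, we get
$$P_t\leq2+\frac12\sum_n\lambda_t(n)\leq2+\frac{1+P_t}{2}.$$
Thus $P_t\leq5$, and the bound on the loads follows from \eqref{eqload}.
\end{proof}

\noindent\textbf{Permanent markers.}
Let $\lambda(n):=\lim_t\lambda_t(n)$. This function is left-c.e., and it is
summable by Claim~\ref{claimcost}. Also $\lambda(n)\geq2^{-K(0^n)}$.
By the coding theorem there is $d\in\omega$, depending only on $U$, such that
\begin{equation}\label{eqlambda}
2^{-K(n)-d}\leq\lambda(n)<2^{-K(n)+d}\qquad\text{for all }n.
\end{equation}
The construction itself does not refer to $d$.

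\begin{claim}\label{claimpermanent}
Let $\sigma$ be a string and $a\in\omega$.
\begin{enumerate}
\item If $\Delta_K(\sigma)\leq a-d$, then there is a permanent marker of
rank $a$ on $\sigma$.
\item If there is a permanent marker of rank $a$ on $\sigma$, then
$\Delta_K(\sigma)\leq O_a(1)$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $n=|\sigma|$. For (1), by \eqref{eqlambda},
$$2^{-K(\sigma)}\geq2^{-a}2^{-K(n)+d}>2^{-a}\lambda(n).$$
So $\sigma$ is $a$-heavy at every sufficiently large round $t$. After Step~1
of such a round there is a live marker of rank $a$ on $\sigma$. Its value
exceeds $2^{-a}\lambda_t(n)\geq\lambda_t(n)/T_a$, and the same holds at all
later rounds. By Claim~\ref{claimperiod}(1) it is permanent.

For (2), define $W_a(\rho)$ for each string $\rho$ as the supremum of the
numbers $2^j$ such that $\rho$ has a live marker of rank $a$ at the end of
some round in period $j$ of $|\rho|$. Put $W_a(\rho)=0$ if there is no such
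$j$. The function $W_a$ is left-c.e. For a given length $m$ and period $j$,
at most $T_a+2^{a+1}$ strings qualify: at most $T_a$ have a live marker of
rank $a$ when the period begins, and at most $2^{a+1}$ receive one during it.
Hence
$$\sum_\rho W_a(\rho)\leq(T_a+2^{a+1})\sum_m\ \sum_{j:\,2^j\leq\lambda(m)}2^j
\leq12\,(T_a+2^{a+1}).$$
If $\sigma$ has a permanent marker of rank $a$, then
$W_a(\sigma)\geq\lambda_t(n)/2$ for all large $t$. So
$W_a(\sigma)\geq2^{-K(n)-d-1}$ by \eqref{eqlambda}, and the coding theorem
gives $K(\sigma)\leq K(n)+O_a(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmodulus}]
Fix $\tau$. Only finitely many markers are ever eligible for $\tau$, and each
is discarded at most once. So from some round on, the live eligible markers
are exactly the permanent eligible ones. Thus $V_t(\tau)$ reaches a final
value $V_\infty(\tau)$, and $\tau$ makes a last payment. By \eqref{eqstable},
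this payment adds $2^{-K(\tau)}$ to $W(\tau,V_\infty(\tau))$.
The function $W$ is left-c.e., and its sum is at most $5$ by
Claim~\ref{claimcost}. By the coding theorem,
$$K(\tau,V_\infty(\tau))\leq K(\tau)+O(1).$$
Let $V(\tau)$ be $V_\infty(\tau)$ with its first $d$ entries deleted, or the
empty sequence if $|\tau|\leq d$. Then item (1) holds.

For item (2), let $x$ be non i.o.\ $K$-trivial and let $a\in\omega$.
Let $M_a$ be the set of permanent markers of rank $a+d$ on prefixes of $x$.
Since $\Delta_K(x\uhr n)\to\infty$, Claim~\ref{claimpermanent}(2) shows that
only finitely many prefixes have such a marker. Each has at most one, so
$M_a$ is finite. Let $f(a)$ be the greatest birth round of a member of $M_a$,
or $a+d+1$ if $M_a$ is empty. Then $f(a)>a+d$, so $f$ is a scale. Moreover,
every member of $M_a$ has length less than $f(a)$.

Suppose $n\geq f(a)$. Then $a+d<n$, and the permanent markers of rank $a+d$
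eligible for $x\uhr n$ are exactly the members of $M_a$. Hence
$$V(x\uhr n)(a)=V_\infty(x\uhr n)(a+d)=f(a).$$
No member of $M_a$ has length $n$, so there is no permanent marker of rank
$a+d$ on $x\uhr n$. By Claim~\ref{claimpermanent}(1), $\Delta_K(x\uhr n)>a$.
Thus $(V(x\uhr n),\Delta_K(x\uhr n))$ is $f$-correct at $n$, for every $n$.
\end{proof}

\subsection{Describing the $\Delta_K$ complexity}\label{secdelta}

It remains to prove Lemma~\ref{lemdelta}. We use the standard fact that a
nearly shortest description can be arranged to begin with a shortest
description of the length; see \cite{Bau16} for other uses of it.

\begin{proof}[Proof of Lemma~\ref{lemdelta}]
Let $n=|\tau|$ and $\eta=(\tau,V(\tau))$. Both $n$ and $\tau$ are computable
from $\eta$, so the hypothesis gives $K(n,\eta)=K(\tau)\pm O(1)$.
By symmetry of information,
$$k:=K(\eta\mid n,K(n))=K(n,\eta)-K(n)\pm O(1)=\Delta_K(\tau)\pm O(1).$$
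Consider the following prefix-free machine. It reads a $U$-program $p$, then
a prefix-free program $q$ with condition $(U(p),|p|)$, and then a
self-delimiting code for an integer $i$. It outputs the result of $q$
together with $|q|+i$.

Take for $p$ a shortest program for $n$, take for $q$ a shortest program for
$\eta$ given $(n,K(n))$, and let $i=\Delta_K(\tau)-k$. The output is
$(\eta,\Delta_K(\tau))$. Since $|i|\leq O(1)$, the input has length at most
$K(n)+k+O(1)\leq K(\tau)+O(1)$.
\end{proof}

\end{document}
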